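\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\M}{\mathcal M}
\newcommand*{\B}{\mathcal B}
\newcommand*{\V}{\mathcal V}
\newcommand*{\Vgr}{\mathcal V^{\mathrm{gr}}}
\newcommand*{\ol}{\overline}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Typ}{Typ}

\begin{document}
\title[Laurent series and exchange rings]{Laurent series, exchange rings\\ and the realization problem}
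\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete $\Z$-filtered ring whose associated graded ring is graded von Neumann regular is an exchange ring, and we compute its monoid of finitely generated projective modules. In particular, the skew Laurent series ring over any von Neumann regular ring is an exchange ring. We also show that $R((t))$ is clean whenever $R$ is unit-regular modulo its prime radical, which was previously known for $2$-primal rings.

It follows that the type semigroup of every homeomorphism of a compact zero-dimensional space is realized by an exchange algebra over any field. In the opposite direction, we construct a hereditary algebra whose monoid is a countable refinement monoid, but which has no homomorphism to an exchange ring inducing an isomorphism of monoids. The realization problem for arbitrary countable refinement monoids is not settled here.
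\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a ring $R$, let $\V(R)$ be the monoid of isomorphism classes of finitely generated projective right $R$-modules. If $R$ is von Neumann regular, or more generally an exchange ring, then $\V(R)$ is a conical refinement monoid \cite{AGOP}. The \emph{realization problem}, which goes back to Goodearl, asks which such monoids occur, see \cite{Ara09}. For regular rings it has a positive answer for graph monoids \cite{AB}, for finitely generated monoids \cite{ABP}, and for countable super adaptable monoids \cite{ABCPV}. All these monoids are \emph{tame}, that is, direct limits of finitely generated refinement monoids.

Much less is known about the remaining, \emph{wild}, monoids. The closest antecedent of this paper is the work of Ara and Goodearl \cite{AG17} on the algebra of the monogenic free inverse monoid. They showed that a universal localization of this algebra is an exchange ring realizing a wild monoid, and that this monoid is not realized by any regular algebra over an uncountable field. Thus exchange rings are the natural setting if one wants results valid over all fields.

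A second problem concerns Laurent series. Power series rings over exchange rings are exchange rings, but the situation for $R((t))$ is more delicate. Sonin \cite{Sonin} claimed that $R((t))$ is clean whenever $R$ is. Zhou and Ziembowski \cite{ZZ} disproved this by showing that, for a $2$-primal ring $R$, the ring $R((t))$ is clean exactly when $R$ is semiregular with nil Jacobson radical. Here \emph{$2$-primal} means that all nilpotent elements lie in the prime radical $P(R)$. Among regular rings this covers only those without nonzero nilpotent elements, and to our knowledge the case of a general regular coefficient ring has remained open.

We settle that case, also in the presence of a twisting automorphism, and apply it to the realization problem. Our main result (Theorem \ref{thm:main}) says that a Henselian filtered ring $S$ with graded regular $\gr S$ is an exchange ring, and that $\V(S)$ is obtained from the monoid of graded projective $\gr S$-modules by identifying each module with its shifts. For a regular ring $B$ with an automorphism $\sigma$, this gives an exchange ring $B((t;\sigma))$ with
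\[
\V\big(B((t;\sigma))\big)\cong \V(B)_\sigma ,
\]
the monoid of coinvariants. No countability or cancellation hypothesis is needed.

The constructions in \cite{AB,ABP,AG17}, like ours, start from an algebra modelled on the desired monoid and pass to a universal localization. By Bergman and Dicks \cite{Bergman,BD}, every conical monoid with order-unit is the monoid of a hereditary algebra. One might therefore hope to solve the realization problem by mapping each hereditary algebra with a countable refinement monoid to an exchange ring, without changing the monoid. We show that this is impossible (Theorem \ref{thm:hereditary}). The monoid in our example is itself realizable, so the general realization problem stays open.

The paper is organized as follows. Section \ref{sect:prelims} fixes notation. Section \ref{sect:normal} contains a normal form for matrices, modelled on the Smith normal form over a discrete valuation ring, and the main theorem is deduced from it in Section \ref{sect:main}. Laurent series are treated in Section \ref{sect:laurent}. In Section \ref{sect:realization} we show that every graded regular ring has a universal localization which is an exchange ring, and we obtain our realization results. The hereditary algebra is built in Section \ref{sect:hereditary}, and Section \ref{sect:examples} collects examples.

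\section{Preliminaries}\label{sect:prelims}

Rings are unital unless we say otherwise, and \emph{regular} means von Neumann regular. Throughout, $K$ is an arbitrary field and $\Z^+=\{0,1,2,\dots\}$.

\subsection{Monoids}
All monoids are commutative. We write $a\le b$ if $a+c=b$ for some $c$. A monoid is \emph{conical} if $a+b=0$ forces $a=b=0$. It has \emph{refinement} if $a_1+a_2=b_1+b_2$ implies that $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$ for some elements $c_{ij}$. An \emph{order-unit} is an element $u$ such that every element lies below a multiple of $u$. For an automorphism $\tau$ of a monoid $D$, we denote by $D_\tau$ the quotient of $D$ by the congruence generated by the pairs $(d,\tau(d))$.

We also view $\V(R)$ as the monoid of equivalence classes of idempotent matrices over $R$, where $e\sim f$ if $e=ba$ and $f=ab$ for some $a,b$. This description applies to non-unital rings as well, and it shows that $\V$ commutes with direct limits.

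\subsection{Exchange rings}
We call $x\in R$ an \emph{exchange element} if there is an idempotent $e\in xR$ with $1-e\in(1-x)R$. An element is \emph{clean} if it is the sum of an idempotent and a unit. The ring $R$ is an \emph{exchange ring}, respectively a \emph{clean ring}, if all its elements have the corresponding property. We use the following facts from \cite{Nicholson,Warfield}.
\begin{enumerate}[(E1)]
\item If $R$ is an exchange ring, $Q_1,Q_2$ are finitely generated projective modules and $P$ is a direct summand of $Q_1\oplus Q_2$, then $Q_1\oplus Q_2=P\oplus Q_1'\oplus Q_2'$ for some direct summands $Q_i'$ of $Q_i$.
\item If $I$ is an ideal contained in the Jacobson radical of $R$, idempotents lift modulo $I$, and $R/I$ is regular, then $R$ is an exchange ring.
\item If there is an idempotent $e\in xR$ with $eR+(1-x)R=R$, then $x$ is an exchange element.
\end{enumerate}

\subsection{Filtered rings and weighted matrices}
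A \emph{filtered ring} is a ring $S$ with a descending chain of additive subgroups $(F^nS)_{n\in\Z}$, with union $S$, such that $1\in F^0S$ and $F^mS\cdot F^nS\subseteq F^{m+n}S$. It is \emph{complete} if $S\to\varprojlim S/F^nS$ is bijective. Its associated graded ring is $\gr S=\bigoplus_nF^nS/F^{n+1}S$.

A $\Z$-graded ring $A$ is \emph{graded regular} if $a\in aAa$ for every homogeneous $a$. Taking homogeneous components, we then have $a\in aA_{-n}a$ for all $a\in A_n$.

\begin{notation}\label{not:matrices}
Let $S$ be a filtered ring and $A=\gr S$. For an index $p=(i,k)\in\Z\times\N$, put $w(p)=i$. Let $\M$ be the non-unital ring of matrices over $S$, with rows and columns indexed by $\Z\times\N$, having finitely many nonzero entries. Set
\[
\M^n=\{a\in\M: a_{pq}\in F^{\,n+w(q)-w(p)}S\text{ for all }p,q\},\qquad \B=\M^0/\M^1 .
\]
Then $\M=\bigcup_n\M^n$ and $\M^m\M^n\subseteq\M^{m+n}$. The ring $\B$ consists of the finitely supported matrices with $(p,q)$-entry in $A_{w(q)-w(p)}$.

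Let $z$ be the infinite permutation matrix with entries $1$ at the positions $((i+1,k),(i,k))$. We have $z\M^n=\M^nz=\M^{n+1}$. Hence $\tau(a)=zaz^{-1}$ defines automorphisms of $\M$, $\M^0$ and $\B$.
\end{notation}

Clearly $\V(\M)=\V(S)$. The monoid $\Vgr(A):=\V(\B)$ is the monoid of finitely generated graded projective $A$-modules, and $\tau$ acts on it by a shift of the grading.

\begin{definition}
A filtered ring $S$ is \emph{Henselian} if the following conditions hold:
\begin{enumerate}[(H1)]
\item for each $a\in\M^1$, the matrix $1-a$ has an inverse in $1+\M^1$;
\item every idempotent of $\B$ lifts to an idempotent of $\M^0$.
\end{enumerate}
\end{definition}

Complete filtered rings are Henselian. Indeed, both conditions involve only finitely many indices at a time, and we may use the geometric series for (H1) and the usual iteration $e\mapsto 3e^2-2e^3$ for (H2).

\begin{lemma}\label{lem:basic}
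Let $S$ be a Henselian filtered ring.
\begin{enumerate}
\item If $g\in\M^0$ is idempotent and $y\in g\M^0g$ satisfies $y-g\in\M^1$, then $y$ has an inverse $h$ in $g\M^0g$, and $h-g\in\M^1$.
\item The natural map $\V(\M^0)\to\V(\B)$ is an isomorphism.
\item If $\gr S$ is graded regular and $a\in\M^n$, then $a-aba\in\M^{n+1}$ for some $b\in\M^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix $1-(g-y)$ commutes with $g$, so we may take $h=g(1-(g-y))^{-1}$.

(2) Surjectivity is (H2). If $e,f\in\M^0$ are idempotents with equivalent images in $\B$, we lift the equivalence to $a\in f\M^0e$ and $b\in e\M^0f$. By (1), $ba$ and $ab$ are invertible in $e\M^0e$ and $f\M^0f$, respectively. Hence $e\sim f$ in $\M^0$.

(3) By \cite[Lemma 1.6]{Goodearl}, a ring $T$ with orthogonal idempotents $e_1,\dots,e_r$ of sum $1$ is regular provided that $x\in xTx$ for all $x\in e_iTe_j$ and all $i,j$. Applying this to the finite corners of $\B$, we see that $\B$ is regular. Since $az^{-n}\in\M^0$, there is $b'\in\M^0$ with $az^{-n}-az^{-n}b'az^{-n}\in\M^1$. Take $b=z^{-n}b'$.
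\end{proof}

\section{A normal form for matrices}\label{sect:normal}

In this section, $S$ is a Henselian filtered ring such that $\gr S$ is graded regular. We first show how to split off the leading term of a matrix.

\begin{lemma}\label{lem:step}
Let $e,f\in\M^0$ be idempotents and let $a\in f\M^ne$. Then there is $v\in e\M^{-n}f$ such that $vav=v$ and $a-ava\in\M^{n+1}$.
\end{lemma}

\begin{proof}
Choose $b$ as in Lemma \ref{lem:basic}(3). Replacing $b$ with $ebf$, we may assume that $b\in e\M^{-n}f$. The image of $ba$ in $\B$ is idempotent, so it lifts to an idempotent $g\in\M^0$. By Lemma \ref{lem:basic}(1), $gbag$ has an inverse $h\in g\M^0g$, and $h\equiv g\equiv ba$ modulo $\M^1$.

Put $v=ehb$. Since $ae=a$, we have
\[
vav=eh(gbag)hb=ehb=v .
\]
Moreover $ava=ahba\equiv ababa\equiv a$ modulo $\M^{n+1}$.
\end{proof}

\begin{theorem}\label{thm:normal}
Let $e,f\in\M^0$ be idempotents, let $a\in f\M e$ and let $N\in\Z$. There are finite decompositions
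\[
e=e'+\sum_{n\le N}e_n,\qquad f=f'+\sum_{n\le N}f_n,\qquad a=r+\sum_{n\le N}a_n ,
\]
the first two into orthogonal idempotents of $\M^0$, with the following properties:
\begin{enumerate}
\item $a_n\in f_n\M^ne_n$, and there is $v_n\in e_n\M^{-n}f_n$ with $v_na_n=e_n$ and $a_nv_n=f_n$;
\item $r\in f'\M^{N+1}e'$.
\end{enumerate}
If $a\in a\M^{-N}a$, then $r=0$.
\end{theorem}

\begin{proof}
Choose $n\le N$ with $a\in\M^n$, and let $v_n$ be the matrix given by Lemma \ref{lem:step}. Put $e_n=v_na$, $f_n=av_n$ and $a_n=av_na$. Since $v_nav_n=v_n$, the matrices $e_n\in e\M^0e$ and $f_n\in f\M^0f$ are idempotents, and (1) holds for this $n$. Furthermore,
\[
a-a_n=a(e-e_n)=(f-f_n)a\in(f-f_n)\M^{n+1}(e-e_n).
\]
We repeat the argument with $a-a_n$, $e-e_n$, $f-f_n$ and $n+1$. After $N-n+1$ steps we obtain the required decompositions.

Observe that $r=f'a=ae'=f'ae'$. If $a=aca$ with $c\in\M^{-N}$, then
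\[
r=(f'a)c(ae')=rcr .
\]
Thus $(1-rc)r=0$ with $rc\in\M^1$, and (H1) gives $r=0$.
\end{proof}

When $r=0$, the matrix $v=\sum_nv_n$ satisfies
\begin{equation}\label{eq:inverse}
va=e-e',\qquad av=f-f',\qquad ae'=0,\qquad f'a=0 .
\end{equation}
So the kernel and the image of a regular matrix over $S$ are cut out by idempotents of $\M^0$.

\section{The exchange property and the monoid of projectives}\label{sect:main}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $S$ be a Henselian filtered ring such that $A=\gr S$ is graded regular. Then $S$ is an exchange ring, and lifting of idempotents induces an isomorphism
\[
\Vgr(A)_\tau\cong\V(S).
\]
\end{theorem}

\begin{proof}
Put $S_0=F^0S$. We identify $M_2(S)$ with the corner of $\M$ given by two indices of weight $0$, so that $M_2(S)\cap\M^0=M_2(S_0)$. Similarly, we identify $S$ with the corner given by one such index.

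We first check that $S_0$ is an exchange ring. The ideal $F^1S$ lies in its Jacobson radical by (H1), and $S_0/F^1S=A_0$ is regular. Let $u\in\M^0$ be the identity of the corner $S$. An idempotent of $A_0$ lifts to an idempotent $g\in\M^0$, and $gug\equiv g$ modulo $\M^1$. If $h$ is the inverse of $gug$ in $g\M^0g$, then $uhu$ is an idempotent of $S_0$ with the same image as $g$. Hence (E2) applies.

Let $x\in S$, and consider
\[
a=\begin{pmatrix}x&1-x\\0&0\end{pmatrix},\qquad c=\begin{pmatrix}1&0\\1&0\end{pmatrix}.
\]
We have $a=aca$ with $c\in\M^0$. Apply Theorem \ref{thm:normal} with $N=0$ and with $e=f$ the identity of $M_2(S)$. By \eqref{eq:inverse}, the kernel of the surjection $(x,1-x)\colon S^2\to S$ is $e'S^2$, where $e'\in M_2(S_0)$ is idempotent. By (E1) for $S_0$, there are idempotents $p,q\in S_0$ such that
\[
S_0^2=e'S_0^2\oplus(pS_0\oplus qS_0).
\]
Tensoring with $S$, we get $S^2=e'S^2\oplus(pS\oplus qS)$, and therefore
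\[
S=xpS\oplus(1-x)qS .
\]
The components of $1$ in this decomposition are complementary idempotents lying in $xS$ and $(1-x)S$. Hence $S$ is an exchange ring.

We turn to the monoid. By Lemma \ref{lem:basic}(2), we may identify $\Vgr(A)$ with $\V(\M^0)$, compatibly with $\tau$. For an idempotent $e\in\M^0$, the matrices $ze$ and $ez^{-1}$ give $e\sim\tau(e)$ in $\M$. So the inclusion $\M^0\subseteq\M$ induces a homomorphism
\[
\Phi\colon\V(\M^0)_\tau\to\V(S).
\]

Let $a\in\M$ be an idempotent. Choose a finite sum $e$ of diagonal matrix units with $a\in e\M e$, and choose $N$ with $a\in\M^{-N}$. Since $a=a^3$, Theorem \ref{thm:normal} with $f=e$ gives $r=0$. By \eqref{eq:inverse}, $a\M=(f-f')\M$. Thus $a\sim f-f'\in\M^0$, and $\Phi$ is surjective.

Finally, let $e,f\in\M^0$ be idempotents which are equivalent in $\M$, say $ba=e$ and $ab=f$ with $a\in f\M e$. Choose $N$ with $b\in\M^{-N}$ and apply Theorem \ref{thm:normal}. Then $r=0$, so $e'=bae'=0$ and $f'=f'ab=0$. The matrices $a_nz^{-n}$ and $z^nv_n$ belong to $\M^0$, and their two products are $f_n$ and $\tau^n(e_n)$. Hence in $\V(\M^0)$ we have
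\[
[e]=\sum_n[e_n],\qquad[f]=\sum_n\tau^n[e_n].
\]
These elements have the same image in $\V(\M^0)_\tau$, so $\Phi$ is injective.
\end{proof}

\section{Laurent series rings}\label{sect:laurent}

Let $\sigma$ be an automorphism of a ring $B$. The ring $B((t;\sigma))$ consists of the series $\sum_{n\ge n_0}b_nt^n$, multiplied according to the rule $tb=\sigma(b)t$.

\begin{theorem}\label{thm:laurent}
Let $B$ be a regular ring and let $\sigma$ be an automorphism of $B$. Then $B((t;\sigma))$ is an exchange ring, and the inclusion of $B$ induces an isomorphism $\V(B)_\sigma\cong\V(B((t;\sigma)))$.
\end{theorem}

\begin{proof}
The $t$-adic filtration is complete, with associated graded ring $A=B[t,t^{-1};\sigma]$. If $b=bb'b$ in $B$, then $bt^n=(bt^n)(t^{-n}b')(bt^n)$, so $A$ is graded regular. The map
\begin{equation}\label{eq:untwist}
(a_{pq})\longmapsto\big(t^{w(p)}a_{pq}t^{-w(q)}\big)
\end{equation}
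is an isomorphism from $\B$ onto the ring of finitely supported matrices over $B$. It transforms $\tau$ into the entrywise action of $\sigma$ followed by a permutation of the indices. The result now follows from Theorem \ref{thm:main}.
\end{proof}

For the rest of this section we take $\sigma=\mathrm{id}$. We need the following theorem of Camillo and Khurana \cite{CK}: if $B$ is unit-regular and $b\in B$, then there is an idempotent $g\in B$ such that $b-g$ is a unit and $bB\cap gB=0$.

\begin{proposition}\label{prop:clean}
If $B$ is unit-regular, then $B((t))$ is clean.
\end{proposition}

\begin{proof}
Put $S=B((t))$ and $S_0=B[[t]]$, and use bars for reduction modulo $tS_0$. Given $x\in S$, apply Theorem \ref{thm:normal} to the $1\times1$ matrix $x$, with $e=f=1$ and $N=0$. Set
\[
p=\sum_{n\le0}e_n,\quad q=\sum_{n\le0}f_n,\quad x'=\sum_{n\le0}a_n,\quad v=\sum_{n\le0}v_n,\quad b=\sum_{n\le0}t^{-n}a_n .
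\]
Then $x-x'\in tS_0$, and $x'\colon pS\to qS$ is an isomorphism whose inverse $v$ lies in $S_0$. Also $b\colon pS_0\to qS_0$ is an isomorphism, with inverse $\sum_nt^nv_n$.

Choose an idempotent $g\in B$ such that $\ol b-g$ is a unit and $\ol bB\cap gB=0$. Define
\begin{align*}
\lambda&\colon S_0\to pS_0\oplus gS_0, & \lambda(y)&=(py,gy),\\
\mu&\colon qS_0\oplus gS_0\to S_0, & \mu(y,y')&=y+y'.
\end{align*}
The unit $b-g$ of $S_0$ factors as $\mu\circ(b\oplus(-1))\circ\lambda$, so $\mu$ is surjective. The reduction $\ol\mu$ is injective because $\ol qB=\ol bB$. Since $tS_0$ lies in the Jacobson radical of $S_0$, the map $\mu$ is an isomorphism, and hence so is $\lambda$.

Over $S$ we have $x'-g=\mu\circ(x'\oplus(-1))\circ\lambda$. This is a unit whose inverse $\lambda^{-1}\circ(v\oplus(-1))\circ\mu^{-1}$ belongs to $S_0$. Therefore $(x'-g)^{-1}(x-g)\in1+tS_0$, and $x-g$ is a unit.
\end{proof}

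We now allow a nonzero prime radical.

\begin{theorem}\label{thm:radical}
Let $R$ be a ring. If $R/P(R)$ is regular, then $R((t))$ is an exchange ring. If $R/P(R)$ is unit-regular, then $R((t))$ is clean.
\end{theorem}

\begin{proof}
We begin by correcting approximate solutions over an arbitrary ring $T$. Fix $m\ge0$, and let $L$ be either a square-zero ideal of $T((t))$ or the subgroup $t^{2m+1}T[[t]]$. Suppose that $e\in t^{-m}T[[t]]$ and $\delta:=e-e^2\in L$. Put
\[
y=\sum_{j\ge1}\binom{2j-1}{j}\delta^j,\qquad \tilde e=e+(2e-1)y .
\]
The identity $(1-4\delta)(y+y^2)=\delta$ holds for formal power series over $\Z$, and $(2e-1)^2=1-4\delta$. Hence $\tilde e$ is idempotent. Moreover $\tilde e\in eT((t))$, and $\tilde e-e$ lies in $L$ in the first case and in $t^{m+1}T[[t]]$ in the second. This gives two criteria for an element $x\in T((t))$.
\begin{enumerate}[(a)]
\item If in addition $e\in xT((t))$ and $1-e-(1-x)b\in L$ for some $b$, then $\tilde e+(1-x)b$ is a unit. So $x$ is an exchange element by (E3).
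\item If in addition $1-(x-e)v$ and $1-v(x-e)$ lie in $L$ for some $v\in t^{-m}T[[t]]$, then $(x-\tilde e)v$ and $v(x-\tilde e)$ are units. So $x$ is clean.
\end{enumerate}

Assume that $R/P(R)$ is regular and that $x\in R((t))$ is not an exchange element. Let $\mathcal I$ be the set of ideals $I\subseteq P(R)$ such that the image of $x$ in $(R/I)((t))$ is not an exchange element.

We claim that the union $I$ of a nonempty chain in $\mathcal I$ belongs to $\mathcal I$. Otherwise there are $a,b\in R((t))$ such that, with $e=xa$, the series $e-e^2$ and $1-e-(1-x)b$ have coefficients in $I$. Choose $m\ge0$ with $e\in t^{-m}R[[t]]$. These two series have only finitely many nonzero coefficients of degree at most $2m$, and all of these lie in one member $I'$ of the chain. Then (a), applied to $T=R/I'$, contradicts $I'\in\mathcal I$.

By Zorn's Lemma, $\mathcal I$ has a maximal element $I$, and $I\ne P(R)$ by Theorem \ref{thm:laurent}. So $T=R/I$ has a nonzero square-zero ideal $J$, necessarily contained in $P(R)/I$. By maximality, $x$ becomes an exchange element modulo the square-zero ideal $J((t))$ of $T((t))$. Now (a) gives a contradiction.

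The second assertion follows by the same argument, using (b) and Proposition \ref{prop:clean} in place of (a) and Theorem \ref{thm:laurent}.
\end{proof}

If $R$ is $2$-primal and semiregular with nil Jacobson radical, then $R/P(R)$ is regular and reduced, hence unit-regular. Thus Theorem \ref{thm:radical} contains the sufficiency part of the theorem of Zhou and Ziembowski \cite{ZZ}.

\section{Universal localizations and realization}\label{sect:realization}

For a $\Z$-graded ring $A$, let $\widehat A$ be the ring of series $\sum_{n\ge n_0}a_n$ with $a_n\in A_n$. It is complete for the filtration $F^m\widehat A=\prod_{n\ge m}A_n$, and $\gr\widehat A=A$. Let $\Sigma$ be the set of square matrices over $A$ which are invertible over $\widehat A$. Localizations related to power series in this way were used in \cite{AB,AG17}.

\begin{theorem}\label{thm:localization}
Let $A$ be a graded regular ring. Then $\widehat A$ and the universal localization $\Sigma^{-1}A$ are exchange rings, and
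\[
\Vgr(A)_\tau\cong\V(\Sigma^{-1}A)\cong\V(\widehat A).
\]
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} applies directly to $\widehat A$. Put $S=\Sigma^{-1}A$, let $\varphi\colon S\to\widehat A$ be the natural map, and set $F^nS=\varphi^{-1}(F^n\widehat A)$. The composite $A\to\gr S\to\gr\widehat A=A$ is the identity and its second map is injective, so $\gr S=A$. The homomorphism $A\to S$ induces a section of $\M^0\to\B$, which gives (H2).

The set $\Sigma$ is closed under the formation of block triangular matrices. Hence each square matrix $y$ over $S$ can be written as $y=d-cs^{-1}b$, where $b,c,d$ are matrices over $A$ and $s\in\Sigma$, see \cite[Chapter 4]{Schofield}. By taking Schur complements, $y$ is invertible exactly when $\left(\begin{smallmatrix}s&b\\c&d\end{smallmatrix}\right)$ is invertible over $S$, and the same holds for $\varphi(y)$ over $\widehat A$. If $\varphi(y)$ is invertible, this block matrix therefore lies in $\Sigma$, and so $y$ is invertible. Thus (H1) for $S$ follows from (H1) for $\widehat A$, and Theorem \ref{thm:main} applies to $S$.
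\end{proof}

\begin{definition}
Let $T$ be a homeomorphism of a compact Hausdorff zero-dimensional space $X$. Its \emph{type semigroup} is $\Typ(X,T)=C(X,\Z^+)_\sigma$, where $\sigma(\phi)=\phi\circ T^{-1}$. We write $[U]$ for the class of the characteristic function of a clopen set $U$.
\end{definition}

Recall that a \emph{dimension monoid} is a direct limit of monoids of the form $(\Z^+)^n$.

\begin{corollary}\label{cor:realization}
Each of the following monoids is isomorphic to $\V(R)$ for an exchange $K$-algebra $R$:
\begin{enumerate}
\item $\Typ(X,T)$, for any homeomorphism $T$ of any compact Hausdorff zero-dimensional space $X$;
\item $D_\sigma$, for any automorphism $\sigma$ of a countable dimension monoid $D$ such that $D_\sigma$ has an order-unit.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The algebra $B=C(X,K)$ of locally constant functions is regular, and $\V(B)=C(X,\Z^+)$. Apply Theorem \ref{thm:laurent}.

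(2) By Elliott's existence and classification theorems \cite{Elliott}, there is a non-unital ultramatricial $K$-algebra $B$ with $\V(B)=D$ such that every element of $D$ is the class of an idempotent of $B$, and $\sigma$ is induced by an automorphism of $B$, also denoted by $\sigma$. Let $e\in B$ be an idempotent whose class is an order-unit of $D_\sigma$. The unital algebra $A=eB[t,t^{-1};\sigma]e$ is graded regular.

The map \eqref{eq:untwist} identifies $\B$ with the ring of finitely supported matrices with $(p,q)$-entry in $\sigma^{w(p)}(e)B\sigma^{w(q)}(e)$. Hence $\Vgr(A)$ is the order-ideal $I$ of $D$ generated by the elements $\sigma^n[e]$, $n\in\Z$, and $\tau$ corresponds to $\sigma$. The homomorphism $D\to\{0,\infty\}$ which vanishes exactly on $I$ is $\sigma$-invariant, so it factors through $D_\sigma$. It vanishes on an order-unit of $D_\sigma$, and thus $I=D$. Apply Theorem \ref{thm:localization}.
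\end{proof}

\section{An obstruction for hereditary algebras}\label{sect:hereditary}

We now show that a hereditary algebra can carry an obstruction to the exchange property which is invisible in its monoid. The obstruction is a finite analogue of the uniform refinement properties used by Wehrung in large cardinalities \cite{Wehrung}. The use of periodic orbits to test the order on coinvariants is standard, see \cite{BH}.

\begin{notation}\label{not:shift}
Write $\Z/3\Z=\{1,2,3\}$. Let $X$ be the space of sequences $\xi\in(\Z/3\Z)^{\Z}$ with $\xi_j\ne\xi_{j+1}$ for all $j$, let $T$ be the shift, and set $M=\Typ(X,T)$. This monoid is countable, and it is a conical refinement monoid by Corollary \ref{cor:realization}. For $i\in\Z/3\Z$, put
\[
a_i=[\{\xi:\xi_0=i,\ \xi_1=i+1\}],\qquad b_i=[\{\xi:\xi_0=i+1,\ \xi_1=i\}].
\]
The sets $\{\xi_0=i\}$ and $\{\xi_1=i\}$ have the same class, so $a_i+b_{i-1}=a_{i-1}+b_i$. Hence
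\begin{equation}\label{eq:relations}
a_i+b_j=a_j+b_i\qquad(i,j\in\{1,2,3\}).
\end{equation}
\end{notation}

\begin{lemma}\label{lem:no-solution}
There is no $c\in M$ such that $c\le a_i$ for $i=1,2,3$ and $a_3\le c+b_3$.
\end{lemma}

\begin{proof}
Suppose that such an element $c$ exists. Represent it by $\phi\in C(X,\Z^+)$, and choose $n\ge1$ such that $\phi$ depends only on $2n$ consecutive coordinates. If $w$ is a word of length $\ell$ whose periodic repetition $\xi_w$ lies in $X$, then
\[
\nu_w([\psi])=\sum_{j=0}^{\ell-1}\psi(T^j\xi_w)
\]
defines a homomorphism $\nu_w\colon M\to\Z^+$.

Let $u_i$ be the word of length $2n$ which alternates the letters $i$ and $i+1$, starting with $i$. Consider the words
\[
w_i=u_i\,(i+2)\,u_{i+1}\,(i+1),\qquad w=u_1\,3\,u_2\,1\,u_3\,2 .
\]
Their periodic repetitions lie in $X$. In $\xi_{w_i}$ the letter $i+2$ is always followed by $i+1$, so $\nu_{w_i}(c)\le\nu_{w_i}(a_{i+2})=0$. Therefore $\phi$ vanishes on the orbit of each $\xi_{w_i}$.

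Every subword of $\xi_w$ of length $2n$ occurs in one of the words $u_i\,(i+2)\,u_{i+1}$. Hence $\phi$ vanishes on the orbit of $\xi_w$, that is, $\nu_w(c)=0$. But $\nu_w(a_3)=n+1$ and $\nu_w(b_3)=n$, which contradicts $a_3\le c+b_3$.
\end{proof}

\begin{definition}
Let $\Lambda$ be the path algebra over $K$ with five vertices $p_0,\dots,p_4$ and five arrows
\[
\alpha\in p_2\Lambda p_1,\quad\beta\in p_3\Lambda p_2,\quad\gamma\in p_3\Lambda p_4,\quad\delta\in p_0\Lambda p_1,\quad\varepsilon\in p_0\Lambda p_4 .
\]
We denote by $H$ the universal localization of $\Lambda$ at the map
\[
\theta=\begin{pmatrix}\beta\alpha&\gamma\\ \delta&\varepsilon\end{pmatrix}\colon p_1\Lambda\oplus p_4\Lambda\to p_3\Lambda\oplus p_0\Lambda .
\]
\end{definition}

\begin{lemma}\label{lem:solution}
Let $H\to R$ be a homomorphism to an exchange ring. Then there is $c\in\V(R)$ such that $c\le[p_iR]$ for $i=1,2,3$ and $[p_3R]\le c+[p_4R]$.
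\end{lemma}

\begin{proof}
The map $(\beta\alpha,\gamma)\colon p_1R\oplus p_4R\to p_3R$ is a split surjection. Applying (E1) to its kernel, we obtain direct summands $C$ of $p_1R$ and $C'$ of $p_4R$ such that $C\oplus C'$ is mapped isomorphically onto $p_3R$. In particular $\beta\alpha|_C$ is a split injection, and hence so is $\alpha|_C\colon C\to p_2R$. Take $c=[C]$.
\end{proof}

We call a monoid homomorphism \emph{faithful} if it sends nonzero elements to nonzero elements.

\begin{lemma}\label{lem:rank}
There is a sequence of surjections $H=H_0\to H_1\to\cdots$, each with kernel generated by the entries of a set of idempotent matrices, whose direct limit $H_\infty$ admits a faithful homomorphism $\rho\colon\V(H_\infty)\to M$ with
\[
\rho[p_i]=a_i\quad(i=1,2,3),\qquad\rho[p_4]=b_3,\qquad\rho[p_0]=b_1 .
\]
\end{lemma}

\begin{proof}
Consider the monoid
\[
D=\{(m_+,m_-;n_1,n_2,n_3)\in(\Z^+)^5: m_++m_-=n_1+n_2+n_3\}.
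\]
It is generated by the elements $a_i'=(1,0;\mathbf e_i)$ and $b_i'=(0,1;\mathbf e_i)$, where the $\mathbf e_i$ are the unit vectors of $\Z^3$. These generators satisfy \eqref{eq:relations}. Using those relations, any formal sum of generators can be brought to a form in which $i\le j$ whenever $a_i'$ and $b_j'$ both occur. Such a sum is determined by its value in $D$. So the relations present $D$, and there is a homomorphism $D\to M$ sending $a_i'$ to $a_i$ and $b_i'$ to $b_i$. It is faithful because $M$ is conical and the $a_i,b_i$ are nonzero.

Let $O$ be the commutative domain $K[\alpha,\beta,\gamma,\delta,\varepsilon][(\alpha\beta\varepsilon-\gamma\delta)^{-1}]$. Placing a copy of $O$ at each vertex, and letting each arrow act as the variable of the same name, we get a homomorphism $\pi\colon H\to M_5(O)$. We use two of its specializations.
\begin{itemize}
\item At $\alpha=\beta=\varepsilon=1$, $\gamma=\delta=0$, we get a left module $W_+\oplus W_-$, with summands supported on the vertex sets $\{1,2,3\}$ and $\{0,4\}$.
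\item At $\alpha=\beta=\varepsilon=0$, $\gamma=\delta=1$, we get a left module $W_1\oplus W_2\oplus W_3$, with summands supported on $\{0,1\}$, $\{2\}$ and $\{3,4\}$.
\end{itemize}

Define $H_{n+1}$ as the quotient of $H_n$ by the ideal generated by the entries of all idempotent matrices annihilated by $\pi$. Then $\pi$ factors through every $H_n$, and hence through $H_\infty$. An idempotent matrix over $H_\infty$ comes from an idempotent matrix over some $H_n$, so $\pi$ annihilates no nonzero idempotent matrix over $H_\infty$.

For an idempotent matrix $e$ over $H_\infty$, let $m_\pm(e)$ and $n_i(e)$ be its ranks in the representations $W_\pm$ and $W_i$. An idempotent matrix over the domain $O$ has the same rank at all points. Hence
\[
m_+(e)+m_-(e)=\operatorname{rank}\pi(e)=n_1(e)+n_2(e)+n_3(e),
\]
and this number is nonzero if $e\ne0$. We obtain a faithful homomorphism $\V(H_\infty)\to D$. Its composite with $D\to M$ has the stated values.
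\end{proof}

We need two results of Bergman \cite[Theorems 5.1 and 5.2]{Bergman}. Let $P,Q$ be nonzero finitely generated projective modules over a $K$-algebra.
\begin{enumerate}[(B1)]
\item Universally adjoining an idempotent endomorphism of $P$ changes the monoid $\V$ by adjoining two generators $[P'],[P'']$ subject only to $[P']+[P'']=[P]$.
\item Universally adjoining an isomorphism $P\cong Q$ changes the monoid $\V$ by imposing only the relation $[P]=[Q]$.
\end{enumerate}

\begin{theorem}\label{thm:hereditary}
There is a left and right hereditary $K$-algebra $A$ such that $\V(A)$ is a countable refinement monoid, and such that no homomorphism from $A$ to an exchange ring $R$ induces an isomorphism $\V(A)\to\V(R)$.
\end{theorem}

\begin{proof}
We enlarge the pair $(H_\infty,\rho)$ of Lemma \ref{lem:rank} by two operations. If $\rho[P]=m'+m''$ with $m',m''\in M$ nonzero, we apply (B1) and extend $\rho$ by $[P']\mapsto m'$ and $[P'']\mapsto m''$. If $\rho[P]=\rho[Q]\ne0$, we apply (B2), and $\rho$ factors through the new monoid. In both cases $\rho$ stays faithful, since $M$ is conical.

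Put $A_0=H_\infty$. Given $A_n$, well-order all instances of the two operations for modules over $A_n$, and perform them in turn, taking direct limits at limit ordinals. Call the resulting algebra $A_{n+1}$, and let $A=\varinjlim A_n$. We obtain a faithful homomorphism $\rho\colon\V(A)\to M$, which is injective because of the second operation.

We have $\rho[1]=a_1+a_2+a_3+b_1+b_3$. This is an order-unit, since $b_2\le a_2+b_1$ and $[X]=\sum_i(a_i+b_i)$. Every nonzero $m'\in M$ therefore satisfies $m'+m''=k\rho[1]$ for some $k$ and some $m''\ne0$. The first operation puts $m'$ in the image of $\rho$. Thus $\V(A)\cong M$.

To see that $A$ is hereditary, let $I$ be a square-zero ideal of a $K$-algebra $E$, and let $A\to E/I$ be a $K$-algebra homomorphism. We lift it to $E$ along the chain of algebras used to construct $A$. Its restriction to $\Lambda$ lifts, because finite orthogonal families of idempotents lift. The lift extends to $H$, because a map of finitely generated projective $E$-modules which is invertible modulo $I$ is invertible. It factors through each $H_n$, because an idempotent matrix with entries in $I$ is zero. It extends across (B1) and (B2), because idempotent endomorphisms and isomorphisms of finitely generated projective modules lift modulo $I$. At limit stages we use the universal property of the direct limit.

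Hence every square-zero extension of $A$ splits. Equivalently, the second Hochschild cohomology of $A$ vanishes on all bimodules, so $A$ has a projective bimodule resolution of length at most one. Tensoring this resolution with a left or right module shows that $A$ is hereditary on both sides.

Finally, suppose that $A\to R$ induces an isomorphism on $\V$, where $R$ is an exchange ring. Applying Lemma \ref{lem:solution} to the composite $H\to A\to R$, we find an element of $M$ that is excluded by Lemma \ref{lem:no-solution}.
\end{proof}

\section{Examples}\label{sect:examples}

We first return to the algebra studied by Ara and Goodearl. We then show that the conclusion of Corollary \ref{cor:realization} cannot be strengthened to regularity, and that Theorem \ref{thm:laurent} cannot be iterated.

\begin{example}
Let $A$ be the $K$-algebra of the free inverse monoid on one generator $s$, graded by $\deg s=1$ and $\deg s^*=-1$. The algebra $A_0$ is commutative and spanned by idempotents, hence regular. For $n\ge0$ we have $A_n=A_0s^n$ and $A_{-n}=A_0(s^*)^n$. If $b=bb'b$ in $A_0$, then
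\[
(bs^n)\big((s^*)^nb'\big)(bs^n)=bs^n ,
\]
and the same holds with $s$ and $s^*$ interchanged. So $A$ is graded regular, and Theorem \ref{thm:localization} recovers the fact from \cite{AG17} that $A$ has a nonzero universal localization which is an exchange ring.
\end{example}

\begin{example}
Let $M$ be the monoid of Notation \ref{not:shift}. It is not cancellative. Otherwise its Grothendieck group would have Riesz interpolation, and by \eqref{eq:relations} we could interpolate between $\{0,a_3-b_3\}$ and $\{a_1,a_2,a_3\}$, contrary to Lemma \ref{lem:no-solution}. On the other hand, the uniform Markov measure on $X$ is invariant and has full support, so it defines a faithful state on $M$.

By a result of Goodearl \cite[Proposition 4.1]{Ara09}, a non-cancellative conical refinement monoid with an order-unit and a faithful state is not realized by any regular algebra over an uncountable field. Nevertheless $M$ is realized by the exchange algebra $C(X,K)((t;\sigma))$ over every field $K$. In particular, the obstruction in Theorem \ref{thm:hereditary} depends on the algebra $A$ and not only on its monoid.
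\end{example}

\begin{example}
Let $Y$ be an infinite compact Hausdorff zero-dimensional space and let $B=C(Y,K)$. The ring $B((s))$ is an exchange ring, but $R=B((s))((t))$ is not. This can be deduced from \cite{ZZ}; we give a direct argument.

Choose pairwise disjoint nonempty clopen sets $U_1,U_2,\dots$ and a point $\eta$ in the closure of their union which lies in none of them. Put $x=t^{-1}\sum_n1_{U_n}s^n$. Suppose that $e\in xR$ is an idempotent with $1-e=(1-x)c$. Evaluation at a point of $Y$ maps $R$ to the field $K((s))((t))$, and the coefficient of $s^0t^0$ of any element of $R$ is locally constant. Since $x(\eta)=0$, it follows that $e$ vanishes on a neighbourhood of $\eta$. On that neighbourhood $c=(1-x)^{-1}$. The coefficient of $s^0t^0$ of this inverse is $1$ at $\eta$ and $0$ on each $U_n$, which contradicts local constancy.
\end{example}

\end{document}
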